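\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\T}{\mathbb T^3}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title{\bf Global regularity and Zakharov--Kuznetsov--Burgers limit for rotating
compressible flows in a periodic box with an arbitrary ratio of the Mach and
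Rossby numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isentropic compressible Navier--Stokes equations with the Coriolis
force on a three-dimensional torus with arbitrary periods. For ill-prepared data
of any size in $H^4$, we prove that the solution is global and uniformly bounded
once the Mach number $\ep$ and the Rossby number $\Omega^{-1}$ are both small. No
relation between the two numbers is required. The main novelty is the regime
$\ep\Omega\to\infty$, in which the resonances need not be sparse and the damping
of the density degenerates. When $\ep^3\Omega^2$ stays away from zero, we show
that sound in this regime is governed by three-dimensional equations of
Zakharov--Kuznetsov--Burgers type, and we prove their global regularity. The proof
combines filtering at low frequencies, a geostrophic cancellation at middle
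frequencies and damping at high frequencies.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
We consider a viscous isentropic gas in a frame rotating about $e=(0,0,1)$, on a
rectangular torus $\T$ with arbitrary periods. Its density $\rho$ and velocity $u$
satisfy
\begin{equation}\label{NSC}
\left\{\begin{aligned}
&\p_t\rho+\Div(\rho u)=0,\\
&\p_t(\rho u)+\Div(\rho u\otimes u)+\Omega\rho\,e\times u
+\frac{\nabla\rho^\gamma}{\gamma\ep^2}=\cA u:=\mu\Delta u+(\mu+\lambda)\nabla\Div u .
\end{aligned}\right.
\end{equation}
Here $\ep>0$ is the Mach number, $\Omega>0$ is the inverse of the Rossby number,
$\gamma\ge1$, $\mu>0$ and $\nu:=2\mu+\lambda>0$.

For incompressible fluids, Babin, Mahalov and Nicolaenko \cite{BMN97,BMN99} proved
that fast rotation gives global regularity for large data in every periodic box;
see also \cite{G98,CDGG}. Waves do not disperse on a torus. Their proof rests
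instead on the fact that resonant triads are so sparse that the averaged
nonlinearity obeys two-dimensional estimates.

For \eqref{NSC} in $\mathbb R^3$, Fujii and Watanabe used Strichartz estimates to
construct large strong solutions, first on long time intervals for
$1\ll\Omega\le1/\ep$ \cite{FW1}, and then globally for $\Omega_0\le\Omega\le c/\ep$
\cite{FW2}. They describe the upper bound on $\ep\Omega$ in \cite{FW1} as a
technical restriction. C.~Li, M.~Li, Y.~Li and Yang \cite{LLLY} recently proved the
low Mach number limit of these solutions for fixed $\Omega$. For weak solutions in
a layer, the limits with $\ep\Omega=1$ and $\ep\Omega\to0$ were studied in
\cite{FGN} and \cite{FGGN}. Fanelli \cite{Fa} treated $\ep\Omega\to\infty$ with a
large bulk viscosity.

Without rotation, the periodic low Mach number limit for ill-prepared data was
analysed by Masmoudi \cite{M01} and Danchin \cite{D02}, using Schochet's filtering
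method \cite{S94}. S.~Li and Y.~Li \cite{LL} combined filtering with the
high-middle-low frequency decomposition of Fujii \cite{F24} to treat large critical
data for a two-fluid model. Their result holds on finite time intervals within the
lifespan of the incompressible flow.

This leaves the following question. \emph{Does the theorem of Babin, Mahalov and
Nicolaenko hold for \eqref{NSC} whenever the Mach and Rossby numbers are small,
whatever their ratio?} We answer it affirmatively. We know of no earlier global
regularity result in the literature for large data with unbounded $\ep\Omega$.

\subsection{Heuristic analysis}
We write $\rho=1+\ep a$, $u=(u_h,w)$ and $x=(x_h,x_3)$, and we identify $u_h$ with
$(u_h,0)$. The average of $f$ in $x_3$ is $\bar f$, and $\tilde f:=f-\bar f$. The
measure of $\T$ is normalized to one. We assume
\begin{equation}\label{norm}
\int\rho\,dx=1,\qquad \int\rho u\,dx=0 .
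\end{equation}
These conditions are propagated by \eqref{NSC}. The first one fixes the reference
density. The second one costs no generality: if $V'+\Omega e\times V=0$ and $X'=V$,
then $(\rho,u-V)(t,x+X(t))$ solves \eqref{NSC} whenever $(\rho,u)$ does.

Set
\[
\beta:=\frac{\gamma-1}2,\qquad q:=\frac{\rho^\beta-1}{\ep\beta},\qquad
p(q):=q+\frac{\ep\beta}{2}q^2 ,
\]
with $q:=\ep^{-1}\log\rho$ if $\beta=0$. Then \eqref{NSC} becomes
\begin{equation}\label{sym}
\left\{\begin{aligned}
&\p_tq+u\cdot\nabla q+\ep^{-1}(1+\ep\beta q)\Div u=0,\\
&\p_tu+\Omega e\times u+\ep^{-1}\nabla p(q)=G:=\rho^{-1}\cA u-u\cdot\nabla u .
\end{aligned}\right.
\end{equation}
For $U=(q,u)$ this reads
\begin{equation}\label{abs}
\p_tU+LU+\cD U+\cQ(U,U)=\big(0,(\rho^{-1}-1)\cA u\big),
\end{equation}
where
\begin{gather*}
LU:=(\ep^{-1}\Div u,\ \Omega e\times u+\ep^{-1}\nabla q),\qquad \cD U:=(0,-\cA u),\\
\cQ(U,U):=(u\cdot\nabla q+\beta q\Div u,\ u\cdot\nabla u+\beta q\nabla q).
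\end{gather*}
The operator $L$ is skew-adjoint. Its spectrum involves the two parameters
\[
\kappa:=\ep\Omega,\qquad \sigma:=\frac1{\ep^3\Omega^2}.
\]
If $\kappa$ stays bounded, the resonant triads lie on algebraic surfaces. If
$\kappa\to\infty$, two of the four frequencies of $L$ are close to $\pm\Omega$, and
the other two are
\[
\pm\Big(\frac{k_3}{\ep}-\frac\sigma2k_3|k_h|^2+\cdots\Big).
\]
Sound is then channelled along the axis. For bounded $\sigma$, \emph{every} triad of
waves travelling in the same direction survives the averaging. The two families of
waves should therefore have profiles $r_\pm$ that solve
\begin{equation}\label{ZKB}
\left\{\begin{aligned}
&\p_tr_\pm+\Big(\bar w\pm\beta\bar a_0\pm\frac{\gamma+1}2r_\pm\Big)\p_3r_\pm
\pm\frac\sigma2\p_3\Delta_hr_\pm=\frac12(\mu\Delta_h+\nu\p_3^2)r_\pm,\\
&r_\pm(0)=\tfrac12(\tilde a_0\pm\tilde w_0),\qquad \bar w(t)=e^{\mu t\Delta_h}\bar w_0 .
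\end{aligned}\right.
\end{equation}
This is a viscous version of the Zakharov--Kuznetsov equation of magnetized plasmas
\cite{ZK,LLS}, without the term $\p_3^3r$.

\subsection{The main theorem}

\begin{Theorem}\label{main}
Let $s\ge4$ be an integer and $R>0$. There exist $\delta,C_*>0$, depending only on
$R,s,\gamma,\mu,\lambda$ and the periods, with the following property. Assume that
\[
0<\ep\le\delta,\qquad\Omega\ge\delta^{-1},\qquad\n{(a_0,u_0)}_{H^s}\le R,
\]
and that $(1+\ep a_0,u_0)$ satisfies \eqref{norm}. Then \eqref{NSC} has a unique
global solution with these data such that $(a,u)\in C([0,\infty);H^s)$ and
$u\in L^2(0,\infty;H^{s+1})$. Moreover, the following statements hold.
\begin{enumerate}
\item[(1)] {\bf Uniform bounds.} We have $\frac12\le\rho\le2$ and
\[
\sup_{t\ge0}\n{(a,u)(t)}_{H^s}^2+\int_0^\infty\n{u}_{H^{s+1}}^2\,dt\le C_* .
\]
\item[(2)] {\bf Convergence.} Consider a sequence of such solutions for which
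$\ep_n\to0$, $\ep_n\Omega_n\to\infty$, $(\ep_n^3\Omega_n^2)^{-1}\to\sigma\in[0,\infty)$,
and the data converge in $L^2$ to $(a_0,u_0)$. Then \eqref{ZKB} has a unique global
solution $r_\pm\in L^\infty_{\rm loc}([0,\infty);H^4)$. With
$r_\pm^n(t,x):=r_\pm(t,x\mp te/\ep_n)$, we have, for every $T<\infty$,
\[
\sup_{t\le T}\Big(\n{a_n-\bar a_0-r^n_+-r^n_-}_{H^3}
+\n{w_n-\bar w-r^n_++r^n_-}_{H^3}\Big)\longrightarrow0 .
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
No Diophantine condition is imposed on the periods, and no part of the data has to
be small. Negative values of $\Omega$ are covered by reflecting $x_2$ and $u_2$.
Any $\sigma>0$ occurs in (2), for $\Omega=(\sigma\ep^3)^{-1/2}$. Thus, in contrast
with \cite{BMN99}, the limit system can contain all three-dimensional triads.
\end{Remark}

\begin{Remark}
Unlike \cite{FW2,LL}, we do not work at critical regularity. The threshold $\delta$
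comes from a compactness argument and is not explicit.
\end{Remark}

\subsection{Difficulties and ideas}
We borrow the strategy of \cite{LL}. Low frequencies are compared with a limit
system by filtering, middle and high frequencies receive separate energy estimates,
and a continuity argument joins the two. For bounded $\kappa$, it suffices to add a
counting argument modelled on \cite{BMN99}. We include that case so that no range
of parameters is left out. For $\kappa\to\infty$ we face a three-scale singular
limit in the sense of \cite{CJS}, and two new difficulties appear.

The first is the regularity of \eqref{ZKB}. For $\sigma>0$ there is no maximum
principle, and the Hamiltonian is not coercive because $\p_3^3r$ is absent. We add
to the Hamiltonian a large multiple of $\n{|\p_3|^{1/2}r}_{L^2}^2$. The resulting
norm controls $L^4$, which is exactly what is needed to close the estimate with
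the basic energy dissipation.

The second is the passage to infinite time. In the linearized system, $\bar a$
decays only at the rate $\kappa^{-2}$. It sustains a geostrophic velocity of size
$\kappa^{-1}$ for a time of order $\kappa^2$. Hence one cannot expect a uniform
bound for $\int_0^\infty\n{\nabla u}_{L^\infty}dt$, and Gr\"onwall's inequality is
not enough. An undamped density mode is also what restricts \cite{LL} to finite
times. We split the density at the frequency $\Omega^{1/2}$. Above it, the density
is strongly damped. Below it, the horizontal velocity is the sum of a geostrophic
field, a time derivative and a small remainder, and the geostrophic field
contributes nothing to the $H^s$ energy. One term with $\p_3w$ remains, and the
potential vorticity equation turns it into a time derivative.

Throughout the paper, $C$, $c$ and the constants in $\les$ depend only on
$s,\gamma,\mu,\lambda$ and the periods, unless stated otherwise. We write $C_M$ for
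constants that also depend on $M$, and we set $\nu_0:=\min\{\mu,\nu\}$.

\section{Preliminaries}

\subsection{Function spaces and local solutions}
We write $f=\sum_k\hat f(k)e^{ik\cdot x}$, where $k$ runs over the dual lattice, and
$\jb k:=(1+|k|^2)^{1/2}$. The norm and inner product of $H^m$ are
$\n f_m:=\n{\jb D^mf}_{L^2}$ and $(\cdot,\cdot)_m$. We use the standard Sobolev
product and composition estimates, the bound $\sum_k|\hat f(k)|\les\n f_2$, and
\begin{equation}\label{comm}
\n{[\jb D^s,v\cdot\nabla]f}_0\les\n v_3\n f_s+\n v_s\n f_3 .
\end{equation}

We also use the classical local theory of symmetric hyperbolic-parabolic systems
with lower order terms \cite{VH,K}, whose proof is the same on a torus. For
\eqref{sym} it says the following. Data in $H^s$ with $\inf\rho_0>0$ generate a
unique maximal solution $U\in C([0,T^{\max});H^s)$, with $u\in L^2(0,T;H^{s+1})$
for $T<T^{\max}$. The solution can be continued as long as $\n U_s$ is bounded and
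$\rho$ is bounded below by a positive constant. Energy identities of top order are
justified by Friedrichs mollifiers in the usual way.

\subsection{Basic trilinear estimates}
Let $\cB(v;f,g)$ be the trilinear form which is symmetric in $(f,g)$ and satisfies
\[
\cB(v;f,f)=(v\cdot\nabla f+\beta f\Div v,f)_s+\beta(f\nabla f,v)_s .
\]
In Fourier variables,
$\cB(v;f,g)=i\sum_{k+l+m=0}\hat v(k)\cdot b(k,l,m)\hat f(l)\hat g(m)$, where
\[
2b=l\jb m^{2s}+m\jb l^{2s}+\beta k\big(\jb l^{2s}+\jb m^{2s}-\jb k^{2s}\big).
\]

\begin{Lemma}\label{tri}
We have
\begin{align}
|\cB(v;f,g)|&\les\n v_3\n f_s\n g_s+\n v_s\big(\n f_3\n g_s+\n f_s\n g_3\big),\label{B1}\\
|\cB(v;f,f)|&\les\n v_{s-1}\n f_s\n f_{s+1},\label{B2}\\
\Big|\cB(we;f,f)-\big(\beta-\tfrac12\big)\int\p_3w\,(\jb D^sf)^2dx\Big|
&\les\n w_s\n f_s\n{\p_3f}_{s-1}.\label{B3}
\end{align}
Furthermore, for smooth $f$,
\begin{equation}\label{B4}
\cB\big(e\times\nabla p(f);f,f\big)=0 .
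\end{equation}
\end{Lemma}

\begin{proof}
By symmetry we may assume $|l|\le|m|$. Let $N$ be the largest of
$\jb k,\jb l,\jb m$, and put $b_*:=b_3-(\beta-\frac12)k_3\jb l^s\jb m^s$. Note that
$|k_3|\le|l_3|+|m_3|$.

If $|k|\le|l|$, then $\jb l\approx\jb m\approx N$. We write
\[
l\jb m^{2s}+m\jb l^{2s}=l(\jb m^{2s}-\jb l^{2s})-k\jb l^{2s}.
\]
Both $\jb l^{2s}$ and $\jb m^{2s}$ equal $\jb l^s\jb m^s+O(N^{2s-1}|k|)$. Hence
\[
|b|\les N^{2s}\jb k,\qquad |b_*|\les N^{2s-1}\jb k(|l_3|+|m_3|).
\]
If $|l|<|k|$, then $\jb k\approx\jb m\approx N$ and
$|\jb m^{2s}-\jb k^{2s}|\les N^{2s-1}|l|$. Hence
\[
|b|\les N^{2s}\jb l,\qquad |b_*|\les N^{2s}|l_3|+N^{2s-1}\jb l|m_3| .
\]
We now use Young's convolution inequality, with the factor of lowest frequency in
$\ell^1$ and the powers of $N$ shared between the two other factors. Since
$s-1\ge3$, this gives \eqref{B1}--\eqref{B3}.

Finally, $v=e\times\nabla p(f)$ satisfies $v\cdot\nabla f=0$ and $\Div v=0$, while
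$f\nabla f$ is a gradient. This proves \eqref{B4}.
\end{proof}

\section{Construction of the energy functional}\label{secE}

If $\frac12\le\rho\le2$, then \eqref{norm} and Poincar\'e's inequality give
\begin{equation}\label{poin}
\n u_0\les\n{\nabla u}_0,\qquad
\n q_0\les\n a_0\les\n{\nabla a}_0\les\n{\nabla q}_0 .
\end{equation}
We fix $c_0>0$ such that $\nu_0\n{\nabla u}_s^2\ge2c_0\n u_{s+1}^2$ for all such
$u$, and define
\[
E(t):=\n{U(t)}_s^2+c_0\int_0^t\n u_{s+1}^2\,d\tau .
\]
Our estimates concern solutions on an interval $[0,T_*]$ for which
\begin{equation}\label{boot}
E(t)\le M^2\quad\text{on }[0,T_*],\qquad \ep\le\ep(M).
\end{equation}
Here $\ep(M)\le1$ is small and does not depend on $\Omega$ or $T_*$. Under
\eqref{boot} we have $\frac12\le\rho\le2$ and
\begin{equation}\label{basic}
\begin{gathered}
\n{\rho^{\pm1}-1}_s+\n{a-q}_s\le C_M\ep,\qquad
\n{\p_3\rho}_{s-1}\le C_M\ep\n{\p_3q}_{s-1},\\
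\n G_{s-1}+\n{(1+\ep\beta q)\Div u}_s+\n{u\cdot\nabla q}_{s-1}\le C_M\n u_{s+1}.
\end{gathered}
\end{equation}

Take the $H^s$ inner product of \eqref{abs} with $U$. The operator $L$ drops out.
The right-hand side contributes at most $C_M\ep\n u_{s+1}^2$, which is absorbed.
By \eqref{comm} we obtain
\begin{equation}\label{Ed}
E'+c_0\n u_{s+1}^2\le-2\cB(u;q,q)+C\n u_3\n u_s^2 .
\end{equation}

We shall also need the physical energy. Let $\Psi''(\rho)=\rho^{\gamma-2}$ and
$\Psi(1)=\Psi'(1)=0$. Then
\begin{equation}\label{phys}
\mathscr E:=\int\Big(\frac12\rho|u|^2+\frac{\Psi(\rho)}{\ep^2}\Big)dx,\qquad
\mathscr E'=-(\cD U,U)_0\le-\nu_0\n{\nabla u}_0^2 .
\end{equation}
Moreover $\mathscr E\approx\n U_0^2$ and $|\mathscr E-\frac12\n U_0^2|\le C_M\ep$.

\section{Computation of eigenvalues, eigenvectors and limit operators}\label{secL}

After conjugation by ${\rm diag}(i,1,1,1)$, the symbol $\ep L(k)$ is a real
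skew-symmetric matrix with Pfaffian $\pm\kappa k_3$. Its characteristic polynomial
is therefore $z^4+(|k|^2+\kappa^2)z^2+\kappa^2k_3^2$. Thus the eigenvalues of $L(k)$
are $\pm i\omega(k)$ and $\pm i\varpi(k)$, where
\begin{equation}\label{eig}
\varpi(k)=\frac{|k+\kappa e|+|k-\kappa e|}{2\ep},\qquad
\omega(k)=\frac{|k+\kappa e|-|k-\kappa e|}{2\ep}
=\frac{2\Omega k_3}{|k+\kappa e|+|k-\kappa e|}.
\end{equation}

In this section we fix a sequence with $\ep_n\to0$ and $\Omega_n\to\infty$. For
nonzero $l$, $m$ and $k=l+m$, the coefficients of the filtered equation are
\begin{align*}
d_n(t,k)&:=e^{tL_n(k)}\cD(k)e^{-tL_n(k)},\\
g_n(t;l,m)(y,y')&:=e^{tL_n(k)}\cQ(l,m)\big(e^{-tL_n(l)}y,\,e^{-tL_n(m)}y'\big),
\end{align*}
where $\cQ(l,m)$ is the bilinear symbol of $\cQ$. They are bounded by $C|k|^2$ and
$C(|l|+|m|)$, respectively. Each is a finite sum of terms $e^{it\Phi_n}$ with bounded
amplitudes that do not depend on $t$. The phase $\Phi_n$ is a combination of two or
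three of the frequencies \eqref{eig}. If $|\Phi_n|\to\infty$, the corresponding term
tends to zero weakly-$*$ by the Riemann--Lebesgue lemma.

By diagonal extraction we may assume that $\kappa_n\to\kappa\in[0,\infty]$ and
$\sigma_n\to\sigma\in[0,\infty]$, and that $d_n$, $g_n$ and all the factors
$e^{it\Phi_n}$ converge weakly-$*$ in $L^\infty(0,\infty)$. Let $d$ and $g$ be the
limits of $d_n$ and $g_n$. The limit system is
\begin{equation}\label{lim}
\p_t\hat W(k)+d(t,k)\hat W(k)+\sum_{l+m=k}g(t;l,m)\big(\hat W(l),\hat W(m)\big)=0
\quad(k\ne0),\qquad\hat W(0)=0 .
\end{equation}

\subsection{The case \texorpdfstring{$\kappa<\infty$}{of bounded ratio}}

\begin{Lemma}\label{sparse}
Let $\kappa<\infty$. Then $d(t,k)\ge c(\kappa)|k|^2$ for some $c(\kappa)>0$. For
each $k\neq0$ there is a set $\Gamma(k)$, invariant under $l\mapsto k-l$, such that
$g(t;l,k-l)=0$ for $l\notin\Gamma(k)$ and
\[
\#\{l\in\Gamma(k):|l|\le\varrho\}\les\varrho^2\qquad(\varrho\ge1).
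\]
\end{Lemma}

\begin{proof}
Let $y\in\mathbb C^4$ and $(\alpha,v):=e^{-tL_n(k)}y$. Then
$\jb{d_ny,y}\ge\nu_0|k|^2|v|^2$, and the linear equations give
\[
\ep_n\ddt{\rm Re}\jb{v,ik\alpha}
=|k\cdot v|^2-|k|^2|\alpha|^2-\kappa_n{\rm Re}\jb{e\times v,ik\alpha}.
\]
Since $|y|^2=|\alpha|^2+|v|^2$, it follows that
\[
|k|^2|y|^2\le(3|k|^2+\kappa_n^2)|v|^2-2\ep_n\ddt{\rm Re}\jb{v,ik\alpha}.
\]
The last term tends to zero in distributions, and $|k|$ is bounded below. This
proves the first claim.

Let $\Gamma(k)$ be the set of those $l$ for which one of the phases of
$g_n(t;l,k-l)$ has a bounded subsequence. In each case below we show that $l$ solves
one of boundedly many equations to which Lemma \ref{count} applies.

If $\kappa>0$, we multiply the phase by $\ep_n$ and pass to the limit. We find
\[
\pm|l-\kappa e|\pm|l+\kappa e|\pm|l-k-\kappa e|\pm|l-k+\kappa e|=C_k ,
\]
where $C_k$ takes at most four values. Since $k\ne0$, one of the points
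$\pm\kappa e$, $k\pm\kappa e$ differs from the other three. The left-hand side is
not differentiable at that point, so it is not constant.

If $\kappa=0$, then $\ep_n\varpi_n(k)\to|k|$, $\ep_n\omega_n(k)\to0$ and
$\omega_n(k)/\Omega_n\to k_3/|k|$. For a phase that contains some $\varpi_n$, we get
\[
\vartheta_1|l|+\vartheta_2|k-l|=\vartheta_3|k|,\qquad
\vartheta\in\{0,\pm1\}^3\setminus\{0\}.
\]
This is not an identity in $l$, for any choice of signs. For the remaining phases
we get
\[
\pm\frac{l_3}{|l|}\pm\frac{k_3-l_3}{|k-l|}=\pm\frac{k_3}{|k|}.
\]
This is not an identity either, since the first term has no limit at $l=0$. We
multiply it by $|l||k-l|$ before applying Lemma \ref{count}.
\end{proof}

\subsection{The case \texorpdfstring{$\kappa=\infty$}{of unbounded ratio}}
For fixed $k$, expanding \eqref{eig} gives
\begin{equation}\label{exp}
\omega_n(k)=\frac{k_3}{\ep_n}-\frac{\sigma_n}2\big(k_3|k_h|^2+o(1)\big),\qquad
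\varpi_n(k)=\Omega_n+o(\ep_n^{-1}).
\end{equation}
Note that $\sigma_n=o(\ep_n^{-1})$ and $\ep_n^{-1}=o(\Omega_n)$.

Let $\Pi^\pm$ be the orthogonal projector of $\mathbb C^4$ onto $(1,0,0,\pm1)$. Let
$\Xi^\pm$ be the eigenprojector of $(q,u)\mapsto(0,e\times u)$ for the eigenvalue
$\pm i$. Then, for fixed $k\neq0$ and uniformly in $t$,
\begin{equation}\label{prop}
e^{-tL_n(k)}=\sum_\pm\Big(e^{\mp it\omega_n(k)}\Pi^\pm
+e^{\mp it\varpi_n(k)}\Xi^\pm\Big)+o(1).
\end{equation}
Indeed, $L_n(k)/\Omega_n$ converges to $(q,u)\mapsto(0,e\times u)$, which gives the
terms with $\Xi^\pm$. If $k_3\ne0$, an eigenvector for $\pm i\omega_n$ is
\[
\Big(1,\ (\pm i\omega_n-\Omega_ne\times)^{-1}\frac{ik_h}{\ep_n},\
\pm\frac{k_3}{\ep_n\omega_n}\Big)\longrightarrow(1,0,0,\pm1).
\]
If $k_3=0$, the kernel is spanned by $(0,0,0,1)$ and a vector
$(1,O(\kappa_n^{-1}),0)$.

We write a solution of \eqref{lim} in the form
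\[
W=(\bar q+r_++r_-,\ z,\ \bar w+r_+-r_-),
\]
where $\bar q,\bar w$ do not depend on $x_3$ and $\bar r_\pm=0$. Let
$\chi_\pm(t;l,m)$ be the weak-$*$ limit of
$\exp(\pm it[\omega_n(l+m)-\omega_n(l)-\omega_n(m)])$, and put
\[
\phi(l,m):=(l_3+m_3)|l_h+m_h|^2-l_3|l_h|^2-m_3|m_h|^2 .
\]
By \eqref{exp}, $\chi_\pm=e^{\mp i\sigma t\phi/2}$ if $\sigma<\infty$. If
$\sigma=\infty$, then $|\chi_\pm|\le1$, and $\chi_\pm=0$ unless $\phi=0$. Since
$\omega_n$ is odd, $\chi_\pm$ is symmetric in the three frequencies $l$, $m$ and
$-l-m$.

\begin{Lemma}\label{expl}
Let $\kappa=\infty$. Then \eqref{lim} consists of $\p_t\bar q=0$,
$\p_t\bar w=\mu\Delta_h\bar w$, the equations
\begin{equation}\label{req}
\p_t\hat r_\pm(k)+\tfrac12(\mu|k_h|^2+\nu k_3^2)\hat r_\pm(k)
+\sum_{l+m=k}\chi_\pm(t;l,m)\,im_3\hat A_\pm(l)\hat r_\pm(m)=0,
\end{equation}
where $A_\pm:=\bar w\pm\beta\bar q\pm(1+\beta)r_\pm$, and an equation for $z$ which
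implies
\begin{equation}\label{zeq}
\Big|\p_t\hat z(k)+\big(\mu|k|^2+\tfrac{\mu+\lambda}2|k_h|^2\big)\hat z(k)\Big|
\les\sum_{l+m=k}|m||\hat{\bar w}(l)||\hat z(m)| .
\end{equation}
If $\sigma<\infty$, the functions with Fourier coefficients
$e^{\pm i\sigma tk_3|k_h|^2/2}\hat r_\pm(k)$ solve the differential equations in
\eqref{ZKB}, with $\bar q$ in place of $\bar a_0$.
\end{Lemma}

\begin{proof}
We insert \eqref{prop} into $d_n$ and $g_n$ and use \eqref{exp}.

In $d_n$, the terms that couple different projectors have divergent phases. The
only exception is the pair $\Pi^+,\Pi^-$ when $k_3=0$. The surviving terms are the
diffusion operators in the statement.

In $g_n$, consider the three projectors attached to the two inputs and to the
output. If an odd number of them are of type $\Xi$, the phase is of order
$\Omega_n$ and the term disappears.

Suppose that two are of type $\Xi$. Two horizontal velocities produce nothing in
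the $(q,w)$ components of $\cQ$, so only the term $w\p_3u_h$ is left. Its phase
diverges unless the frequency of $w$ is horizontal. This gives \eqref{zeq}.

Suppose that none is of type $\Xi$. In the variables $R_\pm=(q\pm w)/2$, the
relevant part of $\cQ$ is $(w\pm\beta q)\p_3R_\pm$. A product of $r_\mp$, at
frequency $l$, with $\p_3R_\pm$ has a phase of size $2|l_3|/\ep_n$ and disappears.
What is left is the sum in \eqref{req}. This sum vanishes for $k_3=0$, because
$\chi_\pm$ is symmetric in $l$ and $m$. This gives the equations for $\bar q$ and
$\bar w$.

The last assertion follows from the formula for $\chi_\pm$ and
$1+\beta=\frac{\gamma+1}2$.
\end{proof}

\subsection{Convergence of the filtered solutions}
For a solution $W$ of \eqref{lim}, we define its decaying part by
\[
Y:=W-(q_*,0),\qquad q_*:=0\ \text{ if }\kappa<\infty,\qquad
q_*:=\bar q\ \text{ if }\kappa=\infty .
\]

\begin{Proposition}\label{conv}
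Let $U_n$ satisfy \eqref{boot} on $[0,t_n]$, where $t_n\le T<\infty$, and let
$U_n(0)$ converge in $H^3$. Along a subsequence, $t_n\to t_*$ and
\[
W_n(t):=e^{\min\{t,t_n\}L_n}U_n(\min\{t,t_n\})\longrightarrow W(t)
\quad\text{in }C([0,T];H^3).
\]
The limit is real, belongs to $L^\infty(0,T;H^4)$, and solves \eqref{lim} on
$[0,t_*]$. On this interval,
\begin{equation}\label{limen}
\tfrac12\ddt\n W_0^2+\sum_k\jb{d(t,k)\hat W(k),\hat W(k)}=0 .
\end{equation}
Moreover, $\n{U_n(t)}_3=\n{W(t)}_3+o(1)$ and $\n{u_n(t)}_3\le\n{Y(t)}_3+o(1)$,
uniformly for $t\le t_n$.
\end{Proposition}

\begin{proof}
The group $e^{tL_n}$ is unitary on each Fourier mode. By \eqref{abs}, $W_n$ is
bounded in $L^\infty H^4$ and $\p_tW_n$ is bounded in $L^\infty H^2$. The
Arzel\`a--Ascoli theorem gives the convergence.

By \eqref{norm}, the mean of $U_n$ is $O(\ep_n)$. The right-hand side of
\eqref{abs} is $O(\ep_n)$ in $H^2$. In the time-integrated equation for
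$\hat W_n(k)$ we may therefore replace $W_n$ by $W$ with an error $o(1)$. We then
pass to the weak-$*$ limit term by term, the series being dominated by
$C\sum_{l+m=k}(|l|+|m|)|\hat W(l)||\hat W(m)|$. This gives \eqref{lim}. The same
argument applied to \eqref{phys} gives \eqref{limen}.

Finally, $U_n=e^{-tL_n}Y+e^{-tL_n}(q_*,0)+o(1)$ in $H^3$. By \eqref{prop} and
dominated convergence, the velocity component of the second term tends to zero in
$H^3$, uniformly in $t$.
\end{proof}

\section{Linear and nonlinear estimates for large times}\label{secT}

Throughout this section we assume \eqref{boot}, and $0\le t_1\le t_2\le T_*$. No
constant depends on $T_*$. Our aim is the following statement.

\begin{Proposition}\label{late}
Let $1\le T\le t\le T_*$.
\begin{enumerate}
\item[(1)] If $\kappa\le\kappa_0$, then $E(t)-E(T)\le C_{M,\kappa_0}T^{-1/8}$.
\item[(2)] If $\kappa\ge T$, then $E(t)-E(T)\le C_M\delta_T^{1/(32s)}$, where
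$\delta_T:=T^{-1}+T\kappa^{-1}+\ep$.
\end{enumerate}
\end{Proposition}

\subsection{Dissipation of the density}
We use the classical cross term between $u$ and $\nabla q$ \cite{K,D00}, with a
weight adapted to the rotation. For related linear estimates see \cite{FW2}. Put
\[
\theta(k):=\Big(\frac1{\jb k}+\frac\kappa{\jb k^2}+\ep\Big)^{-1},\qquad
\cH:=\n u_{s+1}^2+\n{\theta(D)q}_s^2,\qquad Z:=\n{\p_3q}_{s-1}.
\]

\begin{Lemma}\label{diss}
We have
\[
\int_0^{T_*}(\cH+Z^2)\,dt\le C_M,\qquad
\int_{t_1}^{t_2}Z^2dt\le C_M\ep
+C_M\Big(\int_{t_1}^{t_2}\n{\p_3w}_0^2\,dt\Big)^{\frac1{2s}}.
\]
\end{Lemma}

\begin{proof}
By \eqref{sym},
\begin{align*}
\ep\ddt(\theta^2u,\nabla q)_{s-1}+\n{\theta\nabla q}_{s-1}^2
={}&\Big(\theta\big[\ep G-\kappa e\times u-\tfrac{\ep\beta}2\nabla q^2\big],
\theta\nabla q\Big)_{s-1}\\
&+\big(\theta^2\Div u,\ (1+\ep\beta q)\Div u+\ep u\cdot\nabla q\big)_{s-1}.
\end{align*}
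The weight satisfies
\[
\ep\theta\le1,\qquad\kappa\theta\le\jb k^2,\qquad\theta^2\le\jb k^2,\qquad
\ep\theta^2\le\jb k .
\]
By \eqref{basic}, the last line of the identity is at most $C_M\n u_{s+1}^2$, and
\[
\n{\theta[\ep G-\kappa e\times u]}_{s-1}\le C_M\n u_{s+1},\qquad
\ep|(\theta^2u,\nabla q)_{s-1}|\le M^2 .
\]
The function $\theta$ increases with $|k|$, and $\theta(2k)\le4\theta(k)$. Hence
$\n{\theta(q^2)}_s\les\n q_2\n{\theta q}_s$ and, by \eqref{poin},
$\n{\theta q}_s\les\n{\theta\nabla q}_{s-1}$. The term with $\nabla q^2$ is thus
absorbed when $\ep\le\ep(M)$. Integration in time gives the bound for $\cH$.

The vertical equation contains no Coriolis term, so that
\[
\ep\ddt(w,\p_3q)_{s-1}+Z^2=\ep(G_3-\beta q\p_3q,\p_3q)_{s-1}
+\big(\p_3w,(1+\ep\beta q)\Div u+\ep u\cdot\nabla q\big)_{s-1}.
\]
The right-hand side is at most
$\frac12Z^2+C_M\ep^2\n u_{s+1}^2+C_M\n{\p_3w}_{s-1}\n u_{s+1}$. We integrate, and use
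$\n{\p_3w}_{s-1}\le\n{\p_3w}_0^{1/s}\n u_{s+1}^{1-1/s}$ and H\"older's inequality.
\end{proof}

In the next three lemmas we assume $\kappa\ge1$. We split $q=q^\flat+q^\sharp$,
where $q^\flat$ contains the modes with $\jb k\le\Omega^{1/2}$. Since
$\ep\Omega^{1/2}\le\kappa$ and $\Omega^{-1/2}\le\ep^{1/2}$, the definition of
$\theta$ gives
\begin{equation}\label{zones}
\n q_s+\n{q^\flat}_{s+1}\les\kappa\cH^{1/2},\qquad
\n{q^\sharp}_s\les\ep^{1/2}\cH^{1/2}.
\end{equation}

\subsection{Estimates for the horizontal velocity}

\begin{Lemma}\label{hor}
We have $\big|\int_{t_1}^{t_2}\cB(u_h;q,q)\,dt\big|\le C_M(\ep^{1/2}+\kappa^{-1})$.
\end{Lemma}

\begin{proof}
\noindent$\bullet$ {\bf High frequencies.} By \eqref{B1} and \eqref{zones},
\[
|\cB(u_h;q,q)-\cB(u_h;q^\flat,q^\flat)|=|\cB(u_h;q+q^\flat,q^\sharp)|
\le C_M\ep^{1/2}\cH .
\]
In the remaining term $\cB(u_h;q^\flat,q^\flat)$ we substitute the momentum
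equation in the form
\[
u_h=\kappa^{-1}e\times\nabla p(q)-\Omega^{-1}e\times G+\Omega^{-1}\p_t(e\times u).
\]

\noindent$\bullet$ {\bf The geostrophic term.} By \eqref{B4}, we may replace $p(q)$
by $p(q)-p(q^\flat)$, whose $H^s$ norm is at most $C_M\n{q^\sharp}_s$. By
\eqref{B2} and \eqref{zones}, this term contributes at most
\[
C_M\kappa^{-1}\n{q^\sharp}_s\n{q^\flat}_{s+1}\le C_M\ep^{1/2}\cH .
\]

\noindent$\bullet$ {\bf The term with $G$.} By \eqref{B2}, \eqref{basic} and
\eqref{zones}, it contributes at most
\[
C_M\Omega^{-1}\n u_{s+1}\n{q^\flat}_{s+1}\le C_M\ep\cH .
\]

\noindent$\bullet$ {\bf The time derivative.} It contributes
\[
\Omega^{-1}\ddt\cB(e\times u;q^\flat,q^\flat)
-2\Omega^{-1}\cB(e\times u;q^\flat,\p_tq^\flat).
\]
The first term integrates to at most $C_M\Omega^{-1}$. By \eqref{sym} and
\eqref{basic}, $\n{\p_tq^\flat}_s\le C_M(\ep^{-1}+\Omega^{1/2})\n u_{s+1}$. Hence the
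second term is at most $C_M(\kappa^{-1}+\Omega^{-1/2})\cH$.

We conclude with Lemma \ref{diss}.
\end{proof}

\subsection{Estimates for the vertical velocity}
Let $\curl_hv:=\p_1v_2-\p_2v_1$, and set
\[
\Theta:=\rho-\Omega^{-1}\curl_h(\rho u_h),\qquad
F:=(\cA u)_h-\Div(\rho u\otimes u_h).
\]
Applying $\curl_h$ to the horizontal momentum equation in \eqref{NSC} gives
$\p_t\curl_h(\rho u_h)+\Omega\Div_h(\rho u_h)=\curl_hF$. Together with the mass
equation, this yields the potential vorticity equation
\begin{equation}\label{PV}
\p_t\Theta+\p_3(\rho w)=-\Omega^{-1}\curl_hF .
\end{equation}
Note that $\n{\curl_hF}_0\le C_M$ and $\n{\curl_hF}_{L^\infty}\le C_M\n u_5$.

\begin{Lemma}\label{ver}
We have
\[
\Big|\int_{t_1}^{t_2}\cB(we;q,q)\,dt\Big|
\le C_M\Big(\ep+\kappa^{-1}+\Big(\int_{t_1}^{t_2}Z^2dt\Big)^{1/2}\Big).
\]
\end{Lemma}

\begin{proof}
Let $q_s:=\jb D^sq$. The error in \eqref{B3} is at most $C_MZ\cH^{1/2}$, so it
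suffices to estimate the time integral of $\int\p_3w\,q_s^2\,dx$.

We subtract from \eqref{PV} its vertical average and divide by $\rho$. This gives
$\p_3w=\p_t\xi+\eta$, where
\[
\xi:=-\rho^{-1}\tilde\Theta,\qquad
\eta:=\tilde\Theta\,\p_t\rho^{-1}
-\rho^{-1}\big(\Omega^{-1}\curl_h\tilde F+w\p_3\rho\big).
\]
We have $\n{\tilde\rho}_3\les\n{\p_3\rho}_3\le C_M\ep Z$ and
$\n{\p_t\rho}_{L^\infty}\le C_M\n u_3$. Therefore
\[
\n\xi_3\le C_M\ep\big(Z+\kappa^{-1}\n u_4\big),\qquad
\n\eta_{L^\infty}\le C_M\big(\ep Z+\Omega^{-1}\big)\cH^{1/2}.
\]
By \eqref{sym}, \eqref{comm} and \eqref{basic}, we have
$\p_tq_s+u\cdot\nabla q_s=S$ with $\n S_0\le C_M\ep^{-1}\cH^{1/2}$. Consequently
\[
\int\p_3w\,q_s^2\,dx=\ddt\int\xi q_s^2\,dx
+\int\big(\eta-\Div(\xi u)\big)q_s^2\,dx-2\int\xi q_sS\,dx .
\]
The first term integrates in time to at most $C_M\ep$. By \eqref{zones},
$\Omega^{-1}\n q_s^2\le C_M\ep\cH^{1/2}$. Hence the two other terms are bounded by
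$C_M(Z\cH^{1/2}+(\ep+\kappa^{-1})\cH)$. Lemma \ref{diss} and the Cauchy--Schwarz
inequality complete the proof.
\end{proof}

\subsection{Smallness of the velocity and of the vertical oscillations}

\begin{Lemma}\label{small}
If $1\le T\le\min\{\kappa,T_*\}$, then
\[
\sup_{T\le t\le T_*}\n{u(t)}_3\le C_M\delta_T^{1/8},\qquad
\int_T^{T_*}Z^2dt\le C_M\delta_T^{1/(16s)}.
\]
\end{Lemma}

\begin{proof}
Let $\mathscr E_0:=\mathscr E-\ep^{-2}\int\Psi(\bar\rho)\,dx$. Since
$\int\Psi'(\bar\rho)\tilde\rho\,dx=0$, Taylor's formula gives
$\mathscr E_0\approx\n u_0^2+\n{\tilde a}_0^2$. The vertical average of \eqref{PV}
yields
\[
\n{\bar\rho(t)-\bar\rho(t')}_0\le C_M\Omega^{-1}(1+|t-t'|).
\]
Moreover, $|\Psi'(\bar\rho)|\le C_M\ep$ and $\mathscr E$ is nonincreasing. Thus
\[
\mathscr E_0(t)\le\mathscr E_0(t')+C_M\kappa^{-1}(1+t-t')\qquad(t'\le t).
\]
Let $t\ge T$. By Lemma \ref{diss} and $\n{\tilde a}_0\les Z$, there is
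$t'\in[t-T,t]$ with $\mathscr E_0(t')\le C_M/T$. Hence
$\mathscr E_0(t)\le C_M\delta_T$. Interpolation with \eqref{boot} gives
\begin{equation}\label{pt}
\n{u(t)}_3+\n{\p_3q(t)}_0\le C_M\delta_T^{1/8}\qquad(T\le t\le T_*).
\end{equation}

Next, set $\zeta:=\p_3q$ and $v:=\p_3u$. These functions satisfy
\begin{align*}
&\p_t\zeta+u\cdot\nabla\zeta+v\cdot\nabla q+\ep^{-1}\rho^\beta\Div v+\beta\zeta\Div u=0,\\
&\p_tv+u\cdot\nabla v+v\cdot\nabla u+\Omega e\times v+\ep^{-1}\nabla(\rho^\beta\zeta)
=\rho^{-1}\cA v-\rho^{-2}\p_3\rho\,\cA u .
\end{align*}
We test them with $\rho\zeta$ and $\rho v$. Since $\rho^\beta\nabla\rho=\ep\rho\nabla q$,
the singular terms add up to
\[
\ep^{-1}\int\rho\Div(\rho^\beta\zeta v)\,dx=-\int\rho\zeta\,v\cdot\nabla q\,dx .
\]
This cancels the contribution of $v\cdot\nabla q$. We are left with
\[
\frac12\ddt\int\rho(\zeta^2+|v|^2)\,dx+\nu_0\n{\nabla v}_0^2
\le C\n u_3(Z^2+\cH)+C_M\ep\cH .
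\]
By \eqref{pt} and Lemma \ref{diss}, it follows that
$\int_T^{T_*}\n{\nabla v}_0^2\,dt\le C_M\delta_T^{1/8}$. Since $v$ has zero mean,
$\n{\p_3w}_0\les\n{\nabla v}_0$. The second estimate of Lemma \ref{diss} now gives
the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{late}]
For (2), we integrate \eqref{Ed} over $[T,t]$, write $u=u_h+we$, and apply Lemmas
\ref{hor}, \ref{ver} and \ref{small}.

For (1), we have $\theta\ge(2+\kappa_0)^{-1}$, so Lemma \ref{diss} gives
$\int_0^{T_*}\n U_s^2\,dt\le C_{M,\kappa_0}$. Since $\mathscr E$ is nonincreasing,
$\n{U(t)}_0^2\le C_{M,\kappa_0}/T$ for $t\ge T$. By interpolation,
$\n{U(t)}_3\le C_{M,\kappa_0}T^{-1/8}$. Finally, \eqref{Ed} and \eqref{B1} give
$E'\les\n U_3\n U_s^2$, which we integrate over $[T,t]$.
\end{proof}

\section{Global estimates for the limiting equations}\label{secW}

\begin{Proposition}\label{glob}
Let $W\in L^\infty(0,t_*;H^4)$ be a real solution of \eqref{lim} which satisfies
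\eqref{limen} and $\n{W(0)}_4\le2R$. Then
\[
\n{W(t)}_3\le K,\qquad\n{Y(t)}_3\le Ke^{-t/K}\qquad(0\le t\le t_*),
\]
where $K$ depends only on $R,\kappa,\sigma$ and the fixed parameters.
\end{Proposition}

\begin{proof}
In this proof, constants may depend on $R$, $\kappa$ and $\sigma$. Since
$\p_tW\in L^\infty H^2$, all the energy computations below are legitimate. By Lemmas
\ref{sparse} and \ref{expl}, the function $q_*$ is independent of time, $(q_*,0)$
is orthogonal to $Y$ and is annihilated by $d$, and $d\ge c|k|^2$ on $Y$. Hence
\eqref{limen} gives
\begin{equation}\label{L2}
\n{Y(t)}_0\le Ce^{-ct},\qquad\int_0^{t_*}\n Y_1^2\,dt\le C .
\end{equation}
The main step is to prove that
\begin{equation}\label{H2}
\int_0^{t_*}\n Y_2^2\,dt\le C .
\end{equation}
We denote by $Q$ the quadratic term in \eqref{lim}.

\medskip
\noindent$\bullet$ {\bf Proof of \eqref{H2} for $\kappa<\infty$.} We follow the
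restricted convolution argument of \cite{BMN99}. Let $W_j$ be the part of $W$ with
$2^j\le\jb k<2^{j+1}$. For $i\le j$, Lemma \ref{sparse} and the Cauchy--Schwarz
inequality give
\[
\sum_{l\in\Gamma(k)}|\hat W_i(l)||\hat W_j(k-l)|
\les2^i\Big(\sum_l|\hat W_i(l)|^2|\hat W_j(k-l)|^2\Big)^{1/2}.
\]
We take the $\ell^2$ norm in $k$ and use the symmetry of $\Gamma(k)$. This yields
\[
\n Q_0\les\sum_{i\le j}2^{i+j}\n{W_i}_0\n{W_j}_0
\le\sum_i2^{i/2}\n{W_i}_0\sum_j2^{3j/2}\n{W_j}_0
\les\n W_0^{1/2}\n W_1\n W_2^{1/2}.
\]
The $H^1$ energy estimate and Young's inequality now give
\[
\ddt\n W_1^2+c\n W_2^2\le C\n W_0^2\n W_1^4 .
\]
Since $Y=W$, \eqref{H2} follows from \eqref{L2} and Gr\"onwall's inequality.

\medskip
\noindent$\bullet$ {\bf Proof of \eqref{H2} for $\kappa=\infty$.} The function
$\bar w$ solves the heat equation, so it satisfies the required bound and is bounded
in $H^2$. By \eqref{zeq}, $\ddt\n z_1^2+c\n z_2^2\le C\n z_1^2$, and \eqref{L2}
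gives the bound for $z$.

Let $r$ be $r_+$ or $r_-$. If $\sigma<\infty$, we replace it by the corresponding
solution of \eqref{ZKB}, which has the same Sobolev norms. In all cases,
\begin{equation}\label{rr}
\p_tr\pm(1+\beta)N(r)\pm\frac{\sigma'}2\p_3\Delta_hr
=\frac12(\mu\Delta_h+\nu\p_3^2)r+f,\qquad\n f_0\le C\n{\nabla r}_0 .
\end{equation}
Here $f$ collects the terms with $\bar w$ and $\bar q$. If $\sigma<\infty$, then
$\sigma'=\sigma$ and $N(r)=r\p_3r$. If $\sigma=\infty$, then $\sigma'=0$ and
$\widehat{N(r)}(k)=\sum_{l+m=k}\chi_\pm\,im_3\hat r(l)\hat r(m)$. By the $H^1$ energy
estimate and \eqref{L2}, it is enough to show that
\begin{equation}\label{goal}
\int_0^{t_*}\n{N(r)}_0^2\,dt\le C .
\end{equation}
If $\sigma=0$, the maximum principle for \eqref{ZKB} bounds $\n r_{L^\infty}$, and
\eqref{goal} follows from \eqref{L2}.

Let $0<\sigma\le\infty$. For functions with zero vertical average, put
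\[
\n r_X^2:=\n{\nabla_hr}_0^2+\n{|\p_3|^{1/2}r}_0^2 .
\]
Lemma \ref{L4} gives $\n r_{L^4}\les\n r_X$. The $X$ norm does not change when the
Fourier coefficients are replaced by their moduli. Hence, also for $\sigma=\infty$,
\begin{equation}\label{NX}
\n{N(r)}_0\les\n r_X\n{\nabla r}_X .
\end{equation}
Set $\alpha:=2(1+\beta)/(3\sigma)$, with $\alpha=0$ if $\sigma=\infty$, and define
\[
I(r):=\n{\nabla_hr}_0^2-\alpha\int r^3dx,\qquad
\mathcal F:=I(r)+B\n{|\p_3|^{1/2}r}_0^2 .
\]
By Lemma \ref{L4} and \eqref{L2},
\[
\Big|\int r^3dx\Big|\le\n r_0\n r_{L^4}^2
\le C\n{\jb{D_h}r}_0\n{|\p_3|^{1/2}r}_0 .
\]
We may therefore fix $B$ so large that $\mathcal F\approx\n r_X^2$.

The second and third terms of \eqref{rr} together contribute nothing to
$\ddt I(r)$. If $\sigma<\infty$, their sum equals $\mp\frac\sigma4\p_3I'(r)$, where
$I'(r)=-2\Delta_hr-3\alpha r^2$, and it is orthogonal to $I'(r)$. If
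$\sigma=\infty$, the symmetry of $\chi_\pm$ gives
\[
(N(r),-\Delta_hr)_0=-\frac i6\sum_{k+l+m=0}\chi_\pm
\big(k_3|k_h|^2+l_3|l_h|^2+m_3|m_h|^2\big)\hat r(k)\hat r(l)\hat r(m).
\]
This is zero, because the bracket equals $-\phi(l,m)$ and thus vanishes wherever
$\chi_\pm\neq0$.

The diffusion acting on the quadratic part of $\mathcal F$ produces a term
$-c\n{\nabla r}_X^2$. The remaining contributions to $\mathcal F'$ are the following.
The diffusion acting on $\int r^3dx$ gives at most
\[
C\int|r||\nabla r|^2dx\le C\n{\nabla r}_0\n r_X\n{\nabla r}_X .
\]
The term $(N(r),|\p_3|r)_0$ obeys the same bound, by \eqref{NX}. The source $f$
gives at most
\[
C\n f_0\big(\n{\nabla r}_X+\n r_{L^4}^2\big)
\le C\n{\nabla r}_0(1+\n r_X)\n{\nabla r}_X .
\]
By Young's inequality,
\[
\mathcal F'+c\n{\nabla r}_X^2\le C\n{\nabla r}_0^2(1+\mathcal F).
\]
Gr\"onwall's inequality and \eqref{L2} show that $\sup_t\n r_X$ and
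$\int_0^{t_*}\n{\nabla r}_X^2dt$ are bounded. Then \eqref{NX} gives \eqref{goal}.

\medskip
\noindent$\bullet$ {\bf The $H^3$ estimate.} By Lemma \ref{expl}, $q_*$ does not
interact with itself. The bound $|g|\les|l|+|m|$ therefore gives
$\n Q_2\les(\n Y_2+\n{q_*}_3)\n Y_3$, so that
\[
\ddt\n Y_3^2+c\n Y_4^2\le C(\n Y_2^2+1)\n Y_3^2 .
\]
Interpolating $\n Y_3$ between $\n Y_0$ and $\n Y_4$, we obtain
\[
\ddt\n Y_3^2+c\n Y_3^2\le C\n Y_2^2\n Y_3^2+C\n Y_0^2 .
\]
The proposition follows from \eqref{L2}, \eqref{H2} and Gr\"onwall's inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}

Consider any sequence with $\ep_n\to0$, $\Omega_n\to\infty$ and data as in the
theorem. We shall find a subsequence and a number $M$ such that the solutions are
global and satisfy $E_n\le M^2$. This proves global existence and (1). Indeed, if
they failed, we could choose the $n$th member of the sequence to be a counterexample
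for $\delta=1/n$ and $C_*=n$. Uniqueness is part of the local theory.

For large $n$ we have $\n{U_n(0)}_s\le2R$. We pass to a subsequence as in Section
\ref{secL}, for which $U_n(0)$ also converges in $H^3$. This fixes $\kappa$,
$\sigma$, and the constant $K$ of Proposition \ref{glob}. Let $M>2R$, to be chosen
below. Let $T_n$ be the supremum of the times up to which the solution exists and
satisfies $E_n<M^2$. Suppose that $T_n<\infty$ for infinitely many $n$, and keep only
these. By the continuation criterion, $E_n(T_n)=M^2$ for large $n$.

\medskip
\noindent$\bullet$ {\bf Bounded time intervals.} Fix $T<\infty$ and put
$t_n:=\min\{T,T_n\}$. Propositions \ref{conv} and \ref{glob} apply to every
subsequence. Therefore, uniformly on $[0,t_n]$,
\begin{equation}\label{low}
\n{U_n(t)}_3\le K+o(1),\qquad\n{u_n(t)}_3\le Ke^{-t/K}+o(1).
\end{equation}
By \eqref{Ed} and \eqref{B1},
\[
E_n'+c_0\n{u_n}_{s+1}^2\le C\n{u_n}_3\n{U_n}_s^2+C\n{q_n}_3\n{u_n}_s\n{q_n}_s .
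\]
We use $\n u_s\le\n u_3^{1/(s-2)}\n u_{s+1}^{1-1/(s-2)}$, Young's inequality and
\eqref{low}. For large $n$ we find
\[
E_n'\le C(K)\n{u_n}_3^{2/(s-1)}(1+E_n),
\]
where $C(K)$ does not depend on $M$. Gr\"onwall's inequality and \eqref{low} yield
\begin{equation}\label{M0}
\limsup_{n\to\infty}E_n(t_n)\le M_0^2
:=(1+4R^2)\exp\Big(C(K)\int_0^\infty\big(Ke^{-t/K}\big)^{\frac2{s-1}}dt\Big).
\end{equation}
The number $M_0$ depends neither on $M$ nor on $T$. We choose $M^2:=M_0^2+1$. Then
\eqref{M0} forces $T_n>T$ for large $n$.

\medskip
\noindent$\bullet$ {\bf Large times.} Let $T\ge1$. We apply Proposition \ref{late}
with $t=T_n$, using part (1) if $\kappa<\infty$ and part (2) if $\kappa=\infty$.
Together with \eqref{M0}, it gives
\[
M_0^2+1=\lim_{n\to\infty}E_n(T_n)\le M_0^2+C_{M,\kappa}T^{-1/(32s)} .
\]
This is false for large $T$. Hence $T_n=\infty$ for all large $n$, as required.

\medskip
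\noindent$\bullet$ {\bf Convergence.} Under the assumptions of (2), the data converge
in $H^3$, and \eqref{boot} holds for all times by (1). By Proposition \ref{conv} and
Lemma \ref{expl}, every subsequence has a further subsequence whose filtered limit
provides a solution of \eqref{ZKB} in $L^\infty(0,T;H^4)$.

The difference $\delta r$ of two such solutions satisfies
$\ddt\n{\delta r}_0^2\le C\n{\delta r}_0^2$, because the dispersive and shear terms
are skew-symmetric and the solutions are Lipschitz in $x$. Hence the solution is
unique. Since $T$ is arbitrary, it is global.

Finally, $U_n=e^{-tL_n}W+o(1)$ in $C([0,T];H^3)$, and $W([0,T])$ is compact in $H^3$.
We may therefore apply \eqref{prop} and \eqref{exp} mode by mode to the first and
last components. Since $a_n-q_n=O(\ep_n)$ in $H^s$, we obtain the stated convergence
along the subsequence. By uniqueness, it holds for the whole sequence. \qed

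\appendix
\section{Two auxiliary lemmas}

\begin{Lemma}\label{count}
Let $x_1,\dots,x_j\in\mathbb R^3$ with $j\le4$, and let $P$ be a real polynomial on
$\mathbb R^{3+j}$ of degree at most $2$. Suppose that none of the $2^j$ functions
\[
x\longmapsto P(x,\pm|x-x_1|,\dots,\pm|x-x_j|)
\]
vanishes identically. Then, for $\varrho\ge1$, they have at most $C\varrho^2$ zeros
among the lattice points with $|x|\le\varrho$. The constant $C$ depends only on the
periods.
\end{Lemma}

\begin{proof}
The product of the $2^j$ functions is even in each of the distances, so it is a
polynomial in $x$ of degree at most $32$. Each factor is real analytic and not
identically zero on the connected set $\mathbb R^3\setminus\{x_1,\dots,x_j\}$. Hence
the product is a nonzero polynomial. By the Schwartz--Zippel lemma, it has at most
$32J^2$ zeros on a product of three sets with $J$ elements each. We take
$J\approx\varrho$.
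\end{proof}

\begin{Lemma}\label{L4}
If $\bar f=0$, then $\n f_{L^4}^2\les\n{\jb{D_h}f}_0\n{|\p_3|^{1/2}f}_0$.
\end{Lemma}

\begin{proof}
We use the embedding $H^{1/2}\subset L^4$ in $x_h$, Minkowski's inequality, and the
embedding $H^{1/4}\subset L^4$ in $x_3$. This gives
\[
\n f_{L^4}\les\n{\jb{D_h}^{1/2}f}_{L^4_{x_3}L^2_{x_h}}
\le\n{\jb{D_h}^{1/2}f}_{L^2_{x_h}L^4_{x_3}}
\les\n{\jb{D_h}^{1/2}|\p_3|^{1/4}f}_0 .
\]
The claim follows from the Cauchy--Schwarz inequality in Fourier variables.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMN97} A. Babin, A. Mahalov, B. Nicolaenko, Regularity and integrability of
3D Euler and Navier--Stokes equations for rotating fluids, Asymptot. Anal. 15 (1997).
\bibitem{BMN99} A. Babin, A. Mahalov, B. Nicolaenko, Global regularity of 3D rotating
Navier--Stokes equations for resonant domains, Indiana Univ. Math. J. 48 (1999).
\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier,
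\emph{Mathematical Geophysics}, Oxford University Press, 2006.
\bibitem{CJS} B. Cheng, Q. Ju, S. Schochet, Three-scale singular limits of
evolutionary PDEs, Arch. Ration. Mech. Anal. 229 (2018).
\bibitem{D00} R. Danchin, Global existence in critical spaces for compressible
Navier--Stokes equations, Invent. Math. 141 (2000).
\bibitem{D02} R. Danchin, Zero Mach number limit for compressible flows with periodic
boundary conditions, Amer. J. Math. 124 (2002).
\bibitem{Fa} F. Fanelli, Incompressible and fast rotation limit for barotropic
Navier--Stokes equations at large Mach numbers, arXiv:1909.09894.
\bibitem{FGGN} E. Feireisl, I. Gallagher, D. G\'erard-Varet, A. Novotn\'y, Multi-scale
analysis of compressible viscous and rotating fluids, Comm. Math. Phys. 314 (2012).
\bibitem{FGN} E. Feireisl, I. Gallagher, A. Novotn\'y, A singular limit for
compressible rotating fluids, SIAM J. Math. Anal. 44 (2012).
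\bibitem{F24} M. Fujii, Low Mach number limit of the global solution to the
compressible Navier--Stokes system for large data in the critical Besov space,
Math. Ann. 388 (2024).
\bibitem{FW1} M. Fujii, K. Watanabe, Compressible Navier--Stokes--Coriolis system in
critical Besov spaces, arXiv:2411.02191.
\bibitem{FW2} M. Fujii, K. Watanabe, Global strong solutions to the compressible
Navier--Stokes--Coriolis system for large data, arXiv:2411.02701.
\bibitem{G98} I. Gallagher, Applications of Schochet's methods to parabolic equations,
J. Math. Pures Appl. 77 (1998).
\bibitem{K} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with
applications to the equations of magnetohydrodynamics}, thesis, Kyoto University, 1984.
\bibitem{LLS} D. Lannes, F. Linares, J.-C. Saut, The Cauchy problem for the
Euler--Poisson system and derivation of the Zakharov--Kuznetsov equation, in
\emph{Studies in Phase Space Analysis with Applications to PDEs}, Birkh\"auser, 2013.
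\bibitem{LLLY} C. Li, M. Li, Y. Li, M. Yang, Low Mach number limit for large-data
solutions of the rotating compressible Navier--Stokes equations, arXiv:2612.09324.
\bibitem{LL} S. Li, Y. Li, Low Mach number limit for a compressible two-fluid model
with algebraic closure and ill-prepared initial data in critical Besov spaces,
arXiv:2609.07366.
\bibitem{M01} N. Masmoudi, Incompressible, inviscid limit of the compressible
Navier--Stokes system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001).
\bibitem{S94} S. Schochet, Fast singular limits of hyperbolic PDEs, J. Differential
Equations 114 (1994).
\bibitem{VH} A. I. Vol'pert, S. I. Hudjaev, On the Cauchy problem for composite systems
of nonlinear differential equations, Math. USSR-Sb. 16 (1972).
\bibitem{ZK} V. E. Zakharov, E. A. Kuznetsov, Three-dimensional solitons,
Sov. Phys. JETP 39 (1974).
\end{thebibliography}

\end{document}
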